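\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\sc On the BRST Operator of Extended Superstrings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For any number $N$ of supercurrents, and for non-linear as well as linear
superconformal algebras, we show that a nilpotent BRST operator takes the
form $Q=e^{-R}(\oint q(\gamma)\,b)e^{R}$. Here $q$ is a quadratic form in
the superghosts and $R$ is given by a closed formula containing $1/q$. For
matter with non-negative weights this pole cannot be avoided, so the usual
large Hilbert space has trivial cohomology only when $N\le2$. For the linear
$SO(N)$ strings we compute the cohomology which remains at picture zero.
\end{abstract}

\section{Introduction}

A string with $N$ worldsheet supersymmetries has a BRST operator
\begin{equation}
Q=\oint j,\qquad j=cT+\gamma^iG_i+q(\gamma)\,b+\dots ,
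\label{Q}
\end{equation}
where $\oint$ stands for $\frac1{2\pi i}\oint dz$. The matter currents $T$
and $G_i$ have ghosts $(b,c)$ and $(\beta_i,\gamma^i)$, and $q$ is the
non-degenerate quadratic form with which $T$ occurs in the product of two
supercurrents. The dots contain the other generators and ghost terms.
The ``large'' Hilbert space is obtained by writing
\begin{equation}
\beta_i=\partial\xi_i\,e^{-\phi_i},\qquad \gamma^i=\eta^i e^{\phi_i}
\label{ferm}
\end{equation}
and keeping the zero modes of the $\xi_i$ \cite{FMS}. In this space each
$\gamma^i$ has an inverse, proportional to $\xi_ie^{-\phi_i}$.

For $N=1$, Acosta, Berkovits and Chand\'{\i}a \cite{ABC} used this inverse
to write $Q=e^{-R}(\oint\gamma^2b)e^R$. (The leading term of their $R$
appears in \cite{Berk}.) Chand\'{\i}a \cite{Ch} found the corresponding
formula for $N=2$, with $\gamma^+\gamma^-$ in place of $\gamma^2$. Both
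papers exhibit $R$ and evaluate the commutators one by one. Their formulas
imply that $Q$ has no cohomology in the large Hilbert space. This also
follows from the homotopies $c/\gamma^2$ of \cite{NQ} and
$c/(\gamma^+\gamma^-)$ of \cite{JL}, where it is noted that the second one
requires a special basis for the ghosts. We know of no such formula for
$N\ge3$. (The transformations of \cite{BOP} concern special backgrounds
which embed one string in another.)

In this letter, we will prove that $Q=e^{-R}(\oint q\,b)e^R$ for every $N$,
with a single closed expression for $R$ which applies also to non-linear
algebras. No operator products of the matter currents need to be evaluated.
Rather than checking nilpotence, we show that the formula is equivalent to
it, and we give the exact correction when $Q^2\neq0$.

We will then show that the formula holds precisely when $q$ is invertible.
Since a quadratic form of rank at least three does not factorize, no
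fermionization (\ref{ferm}) achieves this for $N\ge3$. So the results of
\cite{ABC,Ch} exhaust the cases in which the usual large Hilbert space
suffices. Finally, for the linear $SO(N)$ strings we will compute the
obstruction. It is the cohomology of an open part of the cone $q=0$, times
the cohomology of one matter supercharge.

The method of section 2 is Poincar\'e's removal of non-resonant terms from
a vector field. The idea of localizing on the cone of nilpotent odd
generators, used in sections 3 and 4, is due to Duflo and Serganova
\cite{DS} for finite-dimensional Lie superalgebras.

\section{Similarity transformation}

We consider algebras generated by $T$, by $N\ge1$ supercurrents $G_i$, and
by finitely many currents of spins $1$ and $\frac12$, all with the usual
statistics. The algebra may be non-linear if it has no spin-$\frac12$
currents. This includes the $N=1,2,3$ algebras, the small and large $N=4$
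algebras, and the quadratic algebras of \cite{KB} and their relatives,
whose BRST operators are studied in \cite{KS}. We assume that the matter
chiral algebra $M$ has non-negative weights, with only the identity at
weight zero. Other matter sectors, such as those with non-zero momentum,
are modules over $M$.

We will use only the following properties of $j$. It is fermionic, has
weight one and ghost number one, is polynomial in the ghosts and their
derivatives, and contains $q\,b$. If there are spin-$\frac12$ currents, it
is at most cubic in the ghosts. We normalize $b(y)c(z)\to(y-z)^{-1}$.

For a homogeneous polynomial $f(\gamma)$, let $V_f$ be the space of local
operators built from $M$, the ghosts and $1/f$. This is a chiral algebra in
which $\beta_i$ contracts with functions of $\gamma$ by differentiation
\cite{MSV}. The integrals $\oint X$ with $X\in V_f$, taken modulo total
derivatives, form a Lie superalgebra whose bracket we write as $[\ ,\ ]$.
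Equations between charges, including $Q^2=\frac12[Q,Q]=0$, are meant in
this algebra, so they hold in every module. In this section $f=q$.

Let $h$ be the conformal weight, $g$ the total ghost number, and $\nu$ the
number of $c$'s minus the number of $b$'s. Define
\begin{equation}
\delta=h+\tfrac12 g .
\end{equation}
The ghost and antighost of a spin-$s$ current have $\delta=\frac32-s$ and
$\delta=s-\frac12$, and each derivative adds one. So $c$ has
$\delta=-\frac12$, while the $\gamma^i$ and the antighosts $\lambda$ of the
spin-$\frac12$ currents have $\delta=0$. All other fields and derivatives
have $\delta>0$. Since $b$ and $c$ are fermions, the smallest $\delta$ at
given $\nu$ is attained by $c\,\partial c\cdots\partial^{\nu-1}c$ or by
$b\,\partial b\cdots\partial^{-\nu-1}b$. Therefore
\begin{equation}
\delta\ \ge\ \tfrac12\,\nu(\nu-2)
\label{bound}
\end{equation}
on $V_f$, with equality only for these monomials times a function of
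$\gamma$ and $\lambda$.

The current $j$ has $\delta=\frac32$, so its terms have $-1\le\nu\le3$.
Those with $\nu=-1$ saturate (\ref{bound}) and have the form
$b\,F(\gamma,\lambda)$. Our assumptions on $j$ then force $F=q$. Calling
$\nu+g$ the degree, we have
\begin{equation}
Q=Q_0+Q_1+\dots+Q_4,\qquad Q_0=\oint q\,b ,
\end{equation}
where $Q_k$ has degree $k$. Let $J$ be the bilinear ghost current which
measures the degree, so that $D=\oint J$ satisfies $[D,Q_k]=kQ_k$.

Our first result is that $Q^2=0$ if and only if
\begin{equation}
Q=e^{-R}\,Q_0\,e^{R},
\label{simil}
\end{equation}
where
\begin{equation}
R=[\,Q_1+\tfrac12Q_2\,,\,B\,],\qquad B=\oint :\!A\,J\!:\,,\qquad
A=\frac cq .
\label{R}
\end{equation}
The charge $R$ preserves $\delta$ and raises $\nu$. By (\ref{bound}),
$e^{\pm R}$ is a finite sum on every element of $V_q$, and the expansion of
(\ref{simil}) stops at the fourth commutator.

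For the proof, first note that $[Q_0,A(z)]=1$. Also, $J$ has no poles with
$q\,b$. The simple pole is absent because $q\,b$ has degree zero, and a
double contraction is impossible because $q\,b$ contains no conjugate pair.
So $[Q_0,J(z)]=0$, and hence
\begin{equation}
[Q_0,B]=D .
\end{equation}
Next, a weight-one operator with $g=0$ has $\delta=1$ and degree $\nu$.
By (\ref{bound}), it vanishes if its degree is three or more. Since $B$ has
degree zero and ghost number $-1$, it follows that
\begin{equation}
K\equiv[Q,B]=D+K_1+K_2,\qquad K_k=[Q_k,B],
\end{equation}
and that all commutators of total degree three or more among $D$, $K_1$ and
$K_2$ vanish. We have $R=K_1+\frac12K_2$, $[K_k,D]=-kK_k$ and
$[K_1,K_1]=0$. Thus $[R,K]=-K_1-K_2$ and $[R,[R,K]]=0$, which gives
\begin{equation}
e^{R}Ke^{-R}=D .
\label{KD}
\end{equation}

Now put $Q'=e^RQe^{-R}$. The Jacobi identity gives $[K,Q]=[B,Q^2]$, so
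(\ref{KD}) implies
\begin{equation}
[D,Q']=e^R\,[B,Q^2]\,e^{-R}.
\end{equation}
The degree-zero part of $Q'$ is $Q_0$, and $D$ multiplies the degree-$k$
part by $k$. Therefore, whether or not $Q$ is nilpotent,
\begin{equation}
e^RQe^{-R}=Q_0+\sum_{k\ge1}\frac1k\,\Big(e^R\,[B,Q^2]\,e^{-R}\Big)_k ,
\label{anom}
\end{equation}
where the subscript selects degree $k$. If $Q^2=0$, this is
(\ref{simil}). The converse holds because $Q_0^2=0$. In particular, every
nilpotent $Q$ of this class is the integral of a current without
self-contractions, namely $e^{-R}(q\,b)e^R$.

For a linear algebra, (\ref{R}) simplifies further. The generator $T$ then
occurs only in the $TT$ and $GG$ products, so
$[Q,c]=q+\epsilon\,c\partial c$ for a constant $\epsilon$. Nilpotence on
$c$ gives $[Q,q]=\epsilon(c\partial q-q\partial c)$, and hence $[Q,A]=1$.
Comparing degrees, $[Q_k,A]=0$ for $k\ge1$, so that
\begin{equation}
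R=\oint :\!\frac cq\,(\hat\jmath_1+\hat\jmath_2)\!:\,,\qquad
\hat\jmath_k=-\frac1k\,[Q_k,J(z)] .
\end{equation}
Here $\hat\jmath_k$ is the degree-$k$ part of $j$ with a particular choice
of total derivative. The supercurrents contribute
$\oint c\,\gamma^iG_i/q$, which reproduces the leading terms of
\cite{ABC,Ch} up to conventions.

There is also a formal version of (\ref{simil}) for generators of arbitrary
positive spins, in which a single superghost $\gamma$ is inverted. Suppose
that $Q^2=0$ and that $j$ contains $\gamma^2b$. Redefine the degree to be
$s$ for the ghost of a spin-$s$ current, except that $\gamma$ has degree
one, and to be the opposite for the antighosts. A monomial of $j$ with $m$
antighosts has $m+1$ ghosts. Since its weight is one, its degree is
$m+w-\frac12n$. Here $w$ is the matter weight plus the number of
derivatives, and $n\le m+1$ is the number of $\gamma$'s minus the number of
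$\beta$'s. For $m=0$ this is the degree of one ghost and is positive. For
$m\ge1$ it is positive unless the monomial is $\gamma^2$ times a spin-two
antighost.

So, after a linear redefinition of the spin-two ghosts, $Q$ is
$\oint\gamma^2b$ plus terms of positive degree. Taking $A=c/\gamma^2$ and
the new $J$, we again find that $K$ is $D$ plus terms of positive degree.
Adding a degree-$k$ term $R_k$ to $R$ changes the degree-$k$ part of
$e^RKe^{-R}$ by $-kR_k$ and does not affect lower degrees. Thus (\ref{KD})
can be solved recursively, and $Q=e^{-R}(\oint\gamma^2b)e^R$ as a formal
series in the degree.

\section{Large Hilbert space}

We return to the algebras of (\ref{simil}). We assume that $Q^2=0$ and, as
usual, that $[Q,b(z)]$ is the total stress tensor. For any non-constant
homogeneous polynomial $f(\gamma)$, we will prove that the following are
equivalent:
\begin{itemize}
\item[(a)] $q$ divides a power of $f$;
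\item[(b)] $Q=U^{-1}Q_0U$ for an invertible operator $U$ on $V_f$ which
preserves conformal weight;
\item[(c)] $Q$ has trivial cohomology on $V_f$.
\end{itemize}

If (a) holds, $V_f$ contains $1/q$ and (b) holds with $U=e^R$. The zero
mode of $A$ is then a contracting homotopy for $Q_0$, which gives (c).

Suppose that (c) holds, so $1=QX$ for some $X$. We may take $X$ to have
$h=0$ and $g=-1$, so that $\delta=-\frac12$. By (\ref{bound}),
$X=c\,F(\gamma,\lambda)$. The $\nu=0$ part of $QX$ is $qF$. Hence $qF=1$,
and setting $\lambda=0$ gives (a).

Suppose that (b) holds. Since $L_0$ is $Q$-exact, $Q$ has no cohomology at
non-zero weight, and the same must be true of $Q_0$. The operator $f$ is
$Q_0$-closed and has non-zero weight, so $f=Q_0X$. As $f$ has $\delta=0$,
we may again take $X=c\,F(\gamma,\lambda)$. Then $f=qF$, which gives (a).

To apply this, fermionize the $N$ superghosts as in (\ref{ferm}), in any
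linear basis, and write $\xi_i=e^{\chi_i}$. Up to signs,
$(\gamma^i)^n=e^{n(\phi_i-\chi_i)}$ for every integer $n$. Furthermore,
$\partial\phi_i$ and $\partial\chi_i$ are linear combinations of
$\beta_i\gamma^i$ and $\partial\gamma^i/\gamma^i$ (no sum on $i$). So the
picture-zero sector of the large Hilbert space is $V_f$ with
\begin{equation}
f=\gamma^1\gamma^2\cdots\gamma^N .
\label{f}
\end{equation}
For this $f$, condition (a) says that $q$ is a monomial. Since $q$ has rank
$N$, this happens only for $N=1$, and for $N=2$ in the basis $\gamma^\pm$.

Both $Q$ and $Q_0$ preserve the picture numbers, so the classes used above
remain non-trivial when all pictures are included. Therefore, for $N\ge3$
and in every basis, the identity is not $Q$-exact in the large Hilbert
space. It follows that no invertible operator on this space conjugates $Q$
to $\oint\gamma^2b$, to $\oint\gamma^+\gamma^-b$, or to any other operator
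with trivial cohomology. In particular, the formal series of section 2
cannot be summed to such an operator. Nor does any weight-preserving
invertible operator conjugate $Q$ to $Q_0$, since only $Q_0$ has cohomology
at non-zero weight.

\section{Cohomology of the $SO(N)$ strings}

We now specialize to the linear $SO(N)$ algebras of \cite{Ade} with
$N\ge2$, and to their standard BRST operator, which is cubic in the ghosts.
These algebras have currents of non-positive spin when $N\ge4$, but this
section does not use the results above.

Up to central terms, the modes form the Lie superalgebra $L$ of functions
$F(z,\theta_1,\dots,\theta_N)$ which are Laurent polynomials in $z$, with
\begin{equation}
[F,H]=\big((2-E)F\big)\,\partial_zH-\partial_zF\,\big((2-E)H\big)
+(-1)^{|F|}\kappa_{ij}\frac{\partial F}{\partial\theta_i}
\frac{\partial H}{\partial\theta_j}.
\end{equation}
Here $E$ counts the $\theta$'s and $q\propto\kappa_{ij}\gamma^i\gamma^j$.
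The functions $1$, $\theta_i$ and $\theta_i\theta_j$ are, up to
normalization, $L_{-1}$, $G_{i,-1/2}$ and the $SO(N)$ generators. Choose a
basis in which $\theta_\pm$ are null, orthogonal to the other $\theta$'s,
and satisfy $\kappa_{+-}=1$. We write $x$ for the action of the supercharge
$\theta_+$ on any module. It satisfies $x^2=0$.

We assume that $Q^2=0$, that the weights of $M$ are bounded below with
finite-dimensional weight spaces, and that the $U(1)$ charge
$\theta_-\theta_+$ is diagonalizable on $M$ with integer eigenvalues.
For every homogeneous $f$ divisible by $\gamma^+$, we will prove that
\begin{equation}
H(Q,V_f)\ \cong\ H^*(Z_f,\mathbb C)\otimes H(x,M),\qquad
Z_f=\{\gamma\in\mathbb C^N:\ q=0,\ f\ne0\}.
\label{coh}
\end{equation}
The product of an $n$-form and a matter class of weight $h$ appears at
ghost number $n+2h$.

The proof uses three subalgebras $\mathfrak p\subset\mathfrak a\subset L_+$
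of $L$. The largest, $L_+$, consists of the polynomials in $z$. These are
the modes which annihilate the vacuum, and they act on $M$ without central
terms. The other two are
\begin{equation}
\mathfrak p={\rm span}\{\theta_-\theta_j\},\qquad
\mathfrak a={\rm span}\{1,\ \theta_i,\ \theta_-\theta_j\}.
\end{equation}
The algebra $\mathfrak p$ generates the subgroup
$P=\mathbb C^*\ltimes\mathbb C^{N-2}$ of $SO(N,\mathbb C)$. The factor
$\mathbb C^*$ rescales $\theta_+$, and $\mathbb C^{N-2}$ shifts it by the
transverse $\theta$'s while keeping it null. So $P$ acts simply
transitively on the null vectors $\gamma^i\theta_i$ with $\gamma^+\ne0$,
and $Z_f$ is an open subset of $P$. Our assumptions ensure that the action
of $\mathfrak p$ on $M$ integrates to $P$.

On $L$ we have
\begin{equation}
x=\theta_+\partial_z-\frac{\partial}{\partial\theta_-},\qquad
x\,\theta_-+\theta_-\,x=-1 .
\label{hom}
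\end{equation}
Both $x$ and multiplication by $\theta_-$ preserve $L_+$ and $\mathfrak a$.
Hence $x$ has no cohomology on $L/L_+$ or on $L_+/\mathfrak a$.

The first step is to compute the cohomology of $\mathfrak a$. Let $Y$ be an
$\mathfrak a$-module on which $\mathfrak p$ integrates to an algebraic
action of $P$. Let $C(\mathfrak a,Y)$ be its Lie superalgebra cochain
complex, with $1/f$ adjoined and with differential $d$. The cochains are
$Y$-valued polynomials in $c$, $\gamma^i$, $1/f$ and the ghosts of
$\mathfrak p$, and $dc=q$. We claim that
\begin{equation}
H\big(C(\mathfrak a,Y)\big)\cong H^*(Z_f,\mathbb C)\otimes H(x,Y).
\label{Ha}
\end{equation}

Since $dq=d^2c=0$, the cochains $cv+qv'$, with $v$ and $v'$ independent of
$c$, form a subcomplex. This subcomplex has no cohomology. Indeed,
subtracting $d(cv')$ from a closed element leaves one of the form $cv''$,
which is closed only if $qv''=0$, that is, $v''=0$. We may therefore divide
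by the subcomplex, which sets $c=0$ and restricts $\gamma$ to $Z_f$.

Write a point of $Z_f$ as $\gamma^i\theta_i=u\cdot\theta_+$ with $u\in P$,
and write a $Y$-valued function as $y(u)=u\cdot\tilde y(u)$. On $\tilde y$,
the term $\gamma^i\theta_i$ of the differential acts as the constant
operator $x$, and $\mathfrak p$ acts only through the right-invariant
vector fields of $P$. These vector fields form a basis at every point. The
ghosts of $\mathfrak p$ are the dual one-forms, so the rest of the
differential is the exterior derivative. The quotient is thus the tensor
product of $(Y,x)$ with the algebraic de Rham complex of $Z_f$. For a
smooth affine variety, this de Rham complex computes the ordinary
cohomology \cite{Gr}, which proves (\ref{Ha}).

The second step is to reduce $V_f$ to $C(\mathfrak a,M)$. As a vector
space, $V_f$ is $M$ times polynomials in $1/f$, in the ghost creation
modes, and in the antighost creation modes. The ghost creation modes are
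dual to $L_+$, and the antighost creation modes are labelled by $L/L_+$.
Let $p$ be the number of antighost creation modes. A term of $Q$ which
raises $p$ would contain two ghost creation modes and one antighost
creation mode. Its coefficient would be a component of $[L_+,L_+]$ outside
$L_+$, so there is no such term. The part of $Q$ which preserves $p$ is the
cochain differential of $L_+$ with coefficients in
\begin{equation}
X_p=M\otimes S^p(L/L_+),
\end{equation}
where $S^p$ is the graded symmetric power with reversed parity. There is no
ordering correction, because $Q$ annihilates the vacuum.

At fixed $p$, let $n$ count the ghosts which vanish on $\mathfrak a$. As in
the Hochschild--Serre filtration \cite{HS}, the differential does not lower
$n$. The part which preserves $n$ is the differential of
\begin{equation}
C\big(\mathfrak a,\ X_p\otimes S^n(L_+/\mathfrak a)^*\big),
\label{gr}
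\end{equation}
where the dual is taken weight by weight. The group $P$ acts on these
coefficients. By (\ref{hom}) and the K\"unneth formula, $x$ has no
cohomology on them unless $p=n=0$. So by (\ref{Ha}), the complex
(\ref{gr}) has no cohomology unless $p=n=0$.

It remains to check that the two filtrations converge. The ghost dual to
$z^m\theta_{i_1}\cdots\theta_{i_l}$ has $\delta=m+\frac12(l-1)$. Thus the
ghosts counted by $n$ have $\delta\ge\frac12$, and the only ghost with
$\delta<0$ is the fermion $c$. Since $\delta$ is bounded below on $X_p$,
only finitely many values of $n$ occur at fixed $p$ and $\delta$. The
differential raises $\delta$ by exactly $\frac12$. So the complex at fixed
$p>0$ has no cohomology, and the one at $p=0$ has the cohomology of
$C(\mathfrak a,M)$. Every element of $V_f$ has a largest value of $p$, so
induction on $p$ shows that only $p=0$ contributes to $H(Q,V_f)$.

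Applying (\ref{Ha}) with $Y=M$ now proves (\ref{coh}). All the steps
preserve $\delta$, which equals $\frac12n+h$ for an $n$-form times a matter
class of weight $h$. Because $L_0$ is $Q$-exact, the cohomology has total
weight zero, and its ghost number is $2\delta=n+2h$.

To make (\ref{coh}) explicit for the large Hilbert space, take $f$ as in
(\ref{f}), in the basis where $q=\sum_a\gamma^{+a}\gamma^{-a}$, plus
$(\gamma^0)^2$ if $N$ is odd. Then $q$ is a sum of $r+1$ monomials, where
$r=\lfloor (N-1)/2\rfloor$. The ratios $y_1,\dots,y_r$ of the first $r$
monomials to the last one can replace $\gamma^{-1},\dots,\gamma^{-r}$ as
coordinates on $(\mathbb C^*)^N$. Therefore
\begin{equation}
Z_f\cong(\mathbb C^*)^{N-r}\times
\{y\in(\mathbb C^*)^r:\ 1+y_1+\dots+y_r=0\}.
\end{equation}
The second factor is empty for $r=0$. Otherwise it is $\mathbb C^{r-1}$
minus $r$ hyperplanes in general position, whose Betti numbers are
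$\binom ri$ for $0\le i\le r-1$ \cite{OT}. So the picture-zero cohomology
of the large Hilbert space has the generating function
\begin{equation}
\sum_g t^g\dim H^g=(1+t)^{N-r}\big[(1+t)^r-t^r\big]\,
\sum_h t^{2h}\dim H(x,M)_h .
\label{poin}
\end{equation}

The prefactor in (\ref{poin}) vanishes for $N=2$, in agreement with
\cite{Ch}, and the same expression vanishes for $N=1$, in agreement with
\cite{ABC}. It is non-zero for all $N\ge3$, and equals $(1+t)^2$,
$(1+t)^3$ and $(1+t)^3(1+2t)$ for $N=3,4,5$. For example, the $N=3$ string
is critical at zero central charge, so $M=\mathbb C$ is allowed and gives
exactly four classes. Note that (\ref{poin}) concerns only picture zero and
the linear $SO(N)$ algebras. For the small and large $N=4$ algebras and the
non-linear algebras, section 3 shows that the cohomology is non-zero when
$N\ge3$, but we have not computed it.

\end{document}
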